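\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tang}{\mathbf t}
\newcommand{\normal}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lin}{\mathsf L}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[The Calder\'on problem for differential forms]{Short proofs of uniqueness in the Calder\'on problem for differential forms}
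\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Wang proved that partial data for Karpukhin's Dirichlet-to-Neumann operator on $p$-forms determine a compact Riemannian $n$-manifold whose metric is real-analytic or has harmonic curvature. Uniqueness holds up to isometry, or up to conformal equivalence when $n=2p+2$. We give shorter proofs of these theorems, and of the underlying boundary determination, at full strength. Boundary jets are read off from one integral identity. Runge approximation singles out a metric in each conformal class and reduces the global step to the continuation of an isometry. For harmonic curvature in the critical dimension, the local step follows from a first-order system for a single contraction of the Weyl tensor.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a compact oriented Riemannian $n$-manifold, smooth up to its nonempty smooth boundary, and let $\nu$ be the outward unit normal. We write $\tang\eta$ for the pullback of a form $\eta$ to $\partial M$, and put $\normal\eta=\tang(\iota_\nu\eta)$ and $\Delta=d\delta+\delta d$. Fix
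\[
 0\le p\le n-2,\qquad k:=p+1 .
\]
For each $\varphi\in\Omega^p(\partial M)$ the problem
\begin{equation}\label{bvp}
 \Delta\omega=0,\qquad\delta\omega=0,\qquad\tang\omega=\varphi
\end{equation}
has a smooth solution, and the $k$-form $\eta^\varphi:=d\omega$ depends only on $\varphi$ (see \cite[Chapter~3]{Schwarz} and \cite[Proposition~3.11]{Karpukhin}). It is a \emph{harmonic field}, meaning that it is closed and coclosed. Karpukhin's Dirichlet-to-Neumann operator \cite{Karpukhin}, a variant of that of Belishev--Sharafutdinov \cite{BS}, is
\[
 \Lambda_g\varphi:=\normal\eta^\varphi .
\]

Jin and Wang \cite[Theorems~1.1, 1.3 and~1.5]{JW} proved three uniqueness theorems for this operator, ending with their main result on metrics with harmonic curvature. We give simpler proofs of all three. No result of \cite{JW} is assumed, and the ideas we take from that paper are identified below.

In the statements, $(M_1,g_1)$ and $(M_2,g_2)$ are $n$-manifolds as above, $\Gamma_j\subset\partial M_j$ are nonempty open sets, not necessarily connected, and $\kappa:\Gamma_1\to\Gamma_2$ is a diffeomorphism. We use $\kappa$ to identify both sets with a single $\Gamma$. The partial operator
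\[
 \Lambda_j:\Omega^p_c(\Gamma)\longrightarrow\Omega^p(\Gamma)
\]
extends a form by zero, applies $\Lambda_{g_j}$, and restricts the result to $\Gamma$. The distance to the boundary is denoted by $r$. A smooth tensor is $O(r^m)$ along a boundary patch if its derivatives of order less than $m$ vanish on the patch; here $m=\infty$ is allowed.

\subsection{Boundary determination}

Lee--Uhlmann \cite{LeeUhlmann} recovered the boundary jet of the metric from the symbol of the scalar operator, and Joshi--Lionheart \cite{JL} did so from the complete Cauchy data of the Hodge Laplacian. For $\Lambda_g$ there is a conformal gauge in the \emph{critical dimension} $n=2p+2$.

\begin{theorem}[Jin--Wang]\label{thmjets}
Suppose that $\Lambda_1-\Lambda_2$ has a smooth kernel on $\Gamma\times\Gamma$. Then there is a diffeomorphism $F$ from a collar of $\Gamma_1$ to a collar of $\Gamma_2$, equal to $\kappa$ on $\Gamma_1$, for which the following holds along $\Gamma_1$.
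\begin{enumerate}[label=(\roman*)]
\item If $n\ne2p+2$, then $F^*g_2=g_1+O(r^\infty)$.
\item If $n=2p+2$, then $F^*g_2=e^{2f}g_1+O(r^\infty)$, where $f$ is smooth and $f|_{\Gamma_1}=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{JW} computes the full symbol of $\Lambda_g$ through a factorization of $\Delta$ and a Schur complement. We instead insert oscillating solutions into Green's formula, in the manner of Kohn--Vogelius \cite{KV}, Alessandrini \cite{Alessandrini} and Kang--Yun \cite{KY}. This needs no pseudodifferential calculus, and it leads to the same linear algebra as \cite[Lemma~3.3]{JW}.

\subsection{Real-analytic metrics}

For $p=0$ the next theorem goes back to Lassas--Uhlmann \cite{LassasUhlmann}. Krupchyk--Lassas--Uhlmann \cite{KLU} treated forms, using complete Cauchy data.

\begin{theorem}[Jin--Wang]\label{thmanalytic}
Let $M_1,M_2$ be connected. Suppose that $g_j$ is real-analytic in the interior $M_j^\circ$, and that $g_j$ and $\partial M_j$ are real-analytic near $\Gamma_j$, for compatible analytic structures. If $\Lambda_1=\Lambda_2$, there is a smooth diffeomorphism $F:M_1\to M_2$ with $F|_{\Gamma_1}=\kappa$, real-analytic on $M_1^\circ\cup\Gamma_1$, such that:
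\begin{enumerate}[label=(\roman*)]
\item if $n\ne2p+2$, then $F^*g_2=g_1$;
\item if $n=2p+2$, then $F^*g_2=e^{2f}g_1$, where $f\in C^\infty(M_1)$ vanishes on $\Gamma_1$ and is real-analytic on $M_1^\circ\cup\Gamma_1$.
\end{enumerate}
\end{theorem}

Jin and Wang enlarge the manifolds, recover a projection kernel, and embed each manifold in a space of Hilbert--Schmidt operators. They detect the unobserved boundary by a drop in rank, and build coordinates there from small eigenvalues.

We keep the rank drop but identify points by the values of the fields $\eta^\varphi$, as in the Poisson embedding of Lassas--Liimatainen--Salo \cite{LLS}. A Runge lemma, valid up to the boundary, gives finitely many fields $\eta^{\varphi_i}$ with no common zero. The metric
\[
 \Bigl(\sum_i|\eta^{\varphi_i}|_g^2\Bigr)^{1/k}g
\]
is then smooth up to the boundary, and in the critical dimension it depends only on the conformal class of $g$. So only isometries have to be continued, and these are automatically smooth at the boundary. The normalization is modelled on the Bergman metric. In the scalar setting, C\^arstea--Liimatainen--Lin--Trad \cite{CLLT} also use solutions as conformal factors; their boundary gauge is close to our Lemma~\ref{lemgauge}.

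\subsection{Metrics with harmonic curvature}

A metric has \emph{harmonic curvature} when $\nabla^aR_{abcd}=0$. Einstein metrics are examples, and for them the case $p=0$ below is due to Guillarmou--S\'a Barreto \cite{GSB}. The recent preprints \cite{OpenAI,CFKU} treat the scalar problem for arbitrary smooth metrics. Their theorems do not address $p\ge1$, and we do not use them.

\begin{theorem}[Jin--Wang]\label{thmmain}
Let $n\ge3$, let $M_1,M_2$ be connected, and let $g_1,g_2$ have harmonic curvature. If $\Lambda_1=\Lambda_2$, there is a smooth diffeomorphism $F:M_1\to M_2$ with $F|_{\Gamma_1}=\kappa$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $n\ne2p+2$, then $F^*g_2=g_1$;
\item if $n=2p+2$, then $F^*g_2=e^{2f}g_1$, where $f\in C^\infty(M_1)$ vanishes on $\Gamma_1$. If in addition the Weyl tensor satisfies $\iota_\nu W_{g_1}\ne0$ at some point of $\Gamma_1$, then $f\equiv0$.
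\end{enumerate}
\end{theorem}

Here the boundary need not be analytic, so equality of jets has to be upgraded to equality near the boundary by unique continuation. As in \cite{JW}, which follows Wong--Yu \cite{WY}, we couple an elliptic system to transport equations.

In the critical case we take three further ideas from \cite[Section~6]{JW}: the constraint $W\nabla f=O(r^\infty)$, its order-by-order propagation along conformal geodesics, and the comparison with a model connection that is analytic in the parameter $t$ of these curves. The simplification is that our elliptic system involves only the contraction $W\partial_t$. Written with the tractor connection, it closes in a few lines. We need no comparison of two Weyl or Cotton tensors and no scalar curvature equation for $f$. The last assertion of (ii) also needs no separate argument.

\subsection*{Plan of the paper}
Section~\ref{secfields} recalls standard facts and constructs oscillating solutions. Theorem~\ref{thmjets} is proved in Section~\ref{secjets}. Section~\ref{secglobal} contains the global continuation and the proof of Theorem~\ref{thmanalytic}. Sections~\ref{secuc} and~\ref{secconformal} construct local isometries and local conformal maps for metrics with harmonic curvature, and end with the proof of Theorem~\ref{thmmain}.

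\section{Harmonic fields and oscillating solutions}\label{secfields}

\subsection{Standard facts}

Round brackets denote $L^2$ products, Hermitian for complex forms. Let $\cE$ be the $L^2$ closure of $\{d\alpha:\alpha\in\Omega^p(M),\ \tang\alpha=0\}$, and let $\Pi$ be the orthogonal projection onto $\cE^\perp$. Green's formula $(d\alpha,\eta)=(\alpha,\delta\eta)+(\tang\alpha,\normal\eta)$ gives, for all $\alpha\in\Omega^p(M)$,
\begin{equation}\label{green}
 (\Lambda_g\varphi,\tang\alpha)=(\eta^\varphi,d\alpha),\qquad
 \eta^{\tang\alpha}=\Pi\,d\alpha,\qquad
 \cE\perp\delta\,\Omega^{k+1}(M).
\end{equation}
In particular $\Lambda_g$ is symmetric. If $n=2k$, the Hodge star and the $L^2$ product on $k$-forms are conformally invariant. Hence so are the class of harmonic fields and the map $\varphi\mapsto\eta^\varphi$, and
\begin{equation}\label{invariance}
 \Lambda_{e^{2f}g}=\Lambda_g\qquad\text{if }n=2k\text{ and }f|_{\partial M}=0 .
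\end{equation}

We use the Gaffney--Friedrichs inequality \cite[Chapters~2--3]{Schwarz}: for integers $s\ge0$ and smooth forms $\eta$ with $\tang\eta=0$,
\begin{equation}\label{gaffney}
 \|\eta\|_{H^{s+1}}\le C_s\bigl(\|d\eta\|_{H^s}+\|\delta\eta\|_{H^s}+\|\eta\|_{L^2}\bigr).
\end{equation}
A coclosed element of $\cE\cap H^1$ is orthogonal to $\cE$, hence zero. Rellich's lemma therefore removes the last term on $\cE$:
\begin{equation}\label{gaffneyexact}
 \|d\alpha\|_{H^{s+1}}\le C_s\|\delta d\alpha\|_{H^s},\qquad\alpha\in\Omega^p(M),\quad\tang\alpha=0 .
\end{equation}

In the interior, weak harmonic fields are smooth, and they are analytic wherever the metric is \cite[Chapter~6]{Morrey}. A harmonic field on a connected open set vanishes if it vanishes on a nonempty open subset \cite{AKS}. Consequently it also vanishes if its extension by zero across a boundary patch is a weak harmonic field, for some smooth extension of the metric. By Green's formula, this applies to smooth fields with $\tang\eta=0$ and $\normal\eta=0$ on the patch. We refer to these facts as \emph{unique continuation}.

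\subsection{Oscillating solutions}

Take boundary normal coordinates $(r,y)$ over a coordinate patch $\Gamma_0$. Thus $g=dr^2+h_r$ and $\nu=-\partial_r$; put $h=h_0$. Fix a nonzero one-form $\xi=\sum\xi_i\,dy^i$ with constant coefficients, and set
\[
 \zeta:=\ii\xi-|\xi|_h\,dr .
\]

\begin{lemma}\label{lemwkb}
Let $a\in\Omega^p_c(\Gamma_0)$ satisfy $\iota_{\xi^\sharp}a=0$. There are a phase $\phi=\ii\xi\cdot y-r|\xi|_h+O(r^2)$ and $p$-forms $\omega=\omega_\tau$, $\tau\ge1$, supported in a fixed compact subset of the chart on which $\Re\phi\le-cr$ with $c>0$, such that $e^{-\tau\phi}\omega$ is bounded in $C^\infty$ and
\[
 \omega=e^{\tau\phi}\bigl(a+O(r+\tau^{-1})\bigr),\qquad
 d\omega=\tau e^{\tau\phi}\bigl(\zeta\wedge a+O(r+\tau^{-1})\bigr).
\]
Moreover, $\varphi:=\tang\omega$ satisfies $\eta^\varphi=d\omega+O(\tau^{-\infty})$ in $C^\infty(M)$. In particular,
\begin{equation}\label{eigen}
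 \Lambda_g\varphi=\tau|\xi|_h\,\varphi+O(1).
\end{equation}
\end{lemma}

\begin{proof}
For a $k$-form $b$ we have
\[
 e^{-\tau\phi}\Delta(e^{\tau\phi}b)=-\tau^2g(d\phi,d\phi)\,b+\tau Tb+\Delta b,
 \qquad T:=-2\nabla_{\nabla\phi}+\Delta\phi,
\]
where $g$ is extended bilinearly. On $r=0$ prescribe $\phi=\ii\xi\cdot y$ and $\partial_r\phi=-|\xi|_h$, as well as $b_0=|\xi|_h^{-1}dr\wedge a$ and $b_m=0$ for $m\ge1$. Since $\partial_r\phi\ne0$, the equations
\[
 g(d\phi,d\phi)=O(r^\infty),\qquad Tb_0=O(r^\infty),\qquad Tb_m+\Delta b_{m-1}=O(r^\infty)
\]
recursively determine all Taylor coefficients in $r$. By Borel's lemma they have smooth solutions, with all $b_m$ supported in $[0,\eps]\times\supp a$ for a small $\eps$. Take an asymptotic sum $b\sim\sum\tau^{-m}b_m$. Since $r^me^{-c\tau r}=O(\tau^{-m})$, we get $\Delta(e^{\tau\phi}b)=O(\tau^{-\infty})$ in $C^\infty$. Put
\[
 \omega:=\tau^{-1}\delta(e^{\tau\phi}b)=e^{\tau\phi}\bigl(-\iota_{\nabla\phi}b+\tau^{-1}\delta b\bigr).
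\]
On $r=0$ we have $d\phi=\zeta$ and $-\iota_{\nabla\phi}b_0=a$, which gives the two expansions. Finally, $\delta d\omega=\tau^{-1}\delta\Delta(e^{\tau\phi}b)=O(\tau^{-\infty})$. Applying \eqref{gaffneyexact} to the difference between $\omega$ and a solution of \eqref{bvp} gives $\eta^\varphi-d\omega=O(\tau^{-\infty})$.
\end{proof}

\section{Boundary jets and the scalar-flat gauge}\label{secjets}

We fix the conformal gauge at the outset, in a way that serves both smooth and analytic metrics.

\begin{lemma}\label{lemgauge}
Let $\Gamma\subset\partial M$ be open. There is a smooth function $f$ near $\Gamma$, vanishing on $\Gamma$, such that $\Gamma$ has zero mean curvature for $e^{2f}g$ and $\Scal_{e^{2f}g}=O(r^\infty)$ along $\Gamma$. If $g$ and $\partial M$ are analytic near $\Gamma$, then $f$ can be taken analytic.
\end{lemma}

\begin{proof}
The mean curvature condition is $2(n-1)\partial_rf=-\tr_h\partial_rh_r$ on $\Gamma$. Also
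\[
 e^{2f}\Scal_{e^{2f}g}=\Scal_g+2(n-1)\Delta f-(n-1)(n-2)|df|^2 .
\]
Setting the right side equal to zero gives a noncharacteristic Cauchy problem for $f$. It has a unique formal power series solution in $r$, which Borel's lemma realizes by a smooth function. In the analytic case the series converges near $\Gamma$, by the Cauchy--Kovalevskaya theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmjets}]
If $n=2k$, let $f_j$ be given by Lemma~\ref{lemgauge}; otherwise let $f_j=0$. Let $F$ be the map $(r,y)\mapsto(r,\kappa(y))$ in the boundary normal coordinates of the metrics $e^{2f_j}g_j$. It suffices to show that these metrics agree to infinite order under $F$, for then $f=f_1-f_2\circ F$ has the required property.

This claim is local, so fix a coordinate patch $\Gamma_0\Subset\Gamma$ and a point $y_0\in\Gamma_0$. After cutting off $f_j$ away from $\overline{\Gamma_0}$, we may replace $g_j$ by $e^{2f_j}g_j$, by \eqref{invariance}. Write $g_j=dr^2+h_{j,r}$ in the common chart. Let $\omega_j$ and $\varphi_j$ be given by Lemma~\ref{lemwkb} for $g_j$, with the same $\xi$ and with amplitudes $a_j$. Integration by parts against the smooth kernel gives
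\begin{equation}\label{smoothing}
 (\Lambda_1-\Lambda_2)\varphi_1=O(\tau^{-\infty})\quad\text{uniformly on }\Gamma_0 .
\end{equation}

\step{Step 1. The boundary metric.}
Since $p\le n-2$, we can choose $a_1$ with $a_1(y_0)\ne0$. Then $\xi\wedge a_1(y_0)\ne0$, because $\iota_{\xi^\sharp}(\xi\wedge a_1)=|\xi|^2a_1$ for the metric $h_{1,0}$. For the metric $h_{2,0}$, let $a_2$ be the orthogonal projection of $a_1$ onto $\ker\iota_{\xi^\sharp}=(\ker\xi\wedge)^\perp$. Thus $a_2(y_0)\ne0$. With products taken in $h_{2,0}$, the symmetry of $\Lambda_2$ and \eqref{smoothing} give
\[
 (\Lambda_1\varphi_1,\varphi_2)-(\varphi_1,\Lambda_2\varphi_2)=O(\tau^{-\infty}).
\]
Divide by $\tau$, use \eqref{eigen}, and let $\tau\to\infty$:
\[
 \int\bigl(|\xi|_{h_{1,0}}-|\xi|_{h_{2,0}}\bigr)|a_2|^2\,dV_{h_{2,0}}=0 .
\]
We may multiply $a_1$ by any cutoff, so the two norms of $\xi$ agree at $y_0$. Hence $h_{1,0}=h_{2,0}=:h$.

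\step{Step 2. The integral identity.}
Suppose that, for some $\ell\ge1$,
\[
 h_{2,r}-h_{1,r}=r^\ell h(K\cdot,\cdot)+O(r^{\ell+1})\quad\text{along }\Gamma_0,
\]
where $K$ is a self-adjoint endomorphism of $T\Gamma_0$. By induction it suffices to prove $K=0$. Take $a_1=a_2=a$. Each $\omega_j$ is supported in the chart, so it can be viewed as a form on either manifold. By \eqref{green}, Lemma~\ref{lemwkb} and \eqref{smoothing},
\begin{equation}\label{identity}
 (d\omega_1,d\omega_2)_{g_2}-(d\omega_1,d\omega_2)_{g_1}
 =(\varphi_1,\Lambda_2\varphi_2)-(\Lambda_1\varphi_1,\varphi_2)+O(\tau^{-\infty})
 =O(\tau^{-\infty}).
\end{equation}
Set $K\partial_r=0$, let $K^{[k]}$ be the derivation induced by $K$ on $k$-forms, and put $S=\frac12(\tr K)\Id-K^{[k]}$. The left side of \eqref{identity} is
\[
 \int r^\ell\bigl\langle(S+O(r))\,d\omega_1,d\omega_2\bigr\rangle_{g_1}dV_{g_1},
\]
and $\phi_1+\overline{\phi_2}=-2r|\xi|_h+O(r^2)$. Substitute $r=s/\tau$ and multiply by $\tau^{\ell-1}$. Dominated convergence gives
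\[
 \int_{\Gamma_0}\frac{\ell!}{(2|\xi|_h)^{\ell+1}}\,\langle S(\zeta\wedge a),\zeta\wedge a\rangle\,dV_h=0 .
\]
Using cutoffs as before, we see that the integrand vanishes at $y_0$.

\step{Step 3. Linear algebra.}
Let $\theta^1,\dots,\theta^{n-1}$ be an orthonormal coframe at $y_0$ that diagonalizes $K$, with eigenvalues $\lambda_i$. Given $|I|=p$ and $i\notin I$, choose $\xi=\theta^i$ and $a=\theta^I$ at $y_0$. Then $\zeta\wedge a=\ii\,\theta^i\wedge\theta^I-dr\wedge\theta^I$, and Step~2 says that
\begin{equation}\label{linalg}
 \tr K=\lambda_i+2\sum_{m\in I}\lambda_m .
\end{equation}
All eigenvalues are therefore equal. This is immediate for $p=0$, and for $p\ge1$ it follows by exchanging $i$ with an element of $I$. So $K=\lambda\Id$, and \eqref{linalg} becomes $(n-2p-2)\lambda=0$. This settles the noncritical case.

In the critical case we use the gauge. If $\ell=1$, the mean curvatures $\frac12\tr_h\partial_rh_{j,r}|_{r=0}$ differ by $(n-1)\lambda/2$. Suppose $\ell\ge2$. The only term of $\Scal_{dr^2+h_r}$ containing second normal derivatives is $-\tr_{h_r}\partial_r^2h_r$. Hence
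\[
 \Scal_{g_2}-\Scal_{g_1}=-(n-1)\ell(\ell-1)\lambda\,r^{\ell-2}+O(r^{\ell-1}).
\]
In both cases the normalization of Lemma~\ref{lemgauge} forces $\lambda=0$.
\end{proof}

\begin{corollary}\label{coranalytic}
In Theorem~\ref{thmjets}, suppose that $g_j$ and $\partial M_j$ are analytic near $\Gamma_j$. Then $F$ and $f$ can be chosen analytic, and the $O(r^\infty)$ terms vanish near $\Gamma_1$.
\end{corollary}

\begin{proof}
An isometry between analytic metrics is linear in geodesic normal coordinates, hence analytic. By Step~1 this applies to $\kappa$. If the $f_j$ are chosen analytic, then so are the boundary normal coordinates, $F$ and $f$. Finally, an analytic tensor that is $O(r^\infty)$ vanishes near $\Gamma_1$.
\end{proof}

\section{Runge approximation and global continuation}\label{secglobal}

\subsection{Harmonic fields with prescribed values}

Put $E_x=\Lambda^kT_x^*M$ for $x\in M^\circ$, and $E_x=\{a\in\Lambda^kT_x^*M:\tang a=0\}$ for $x\in\partial M$. Since $1\le k\le n-1$,
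\begin{equation}\label{rankdrop}
 0<\dim E_x<\binom nk\qquad\text{for }x\in\partial M .
\end{equation}

\begin{lemma}\label{lemrunge}
Let $M$ be connected, let $\Gamma'\subset\partial M$ be nonempty and open, and let $x_1,x_2$ be distinct points of $M\setminus\overline{\Gamma'}$. Then $\varphi\mapsto(\eta^\varphi(x_1),\eta^\varphi(x_2))$ maps $\Omega^p_c(\Gamma')$ onto $E_{x_1}\oplus E_{x_2}$.
\end{lemma}

\begin{proof}
The values lie in this space because $\tang\eta^\varphi=d\varphi$.

\step{Step 1. Local fields.}
A \emph{local field} at $x\in M$ is a smooth form $d\omega$ defined near $x$, with $\delta d\omega=0$ and with $\tang\omega=0$ on $\partial M$ near $x$. The values of local fields at $x$ form a subspace of $E_x$. We show that it is dense, hence equal to $E_x$.

Take coordinates $z$ centered at $x$, with values in $\R^n$ or in a closed half-space. Let $B$ be a compact smooth domain that is a neighborhood of $0$ in that space. The metrics $g_\eps=g_{\alpha\beta}(\eps z)\,dz^\alpha dz^\beta$ on $B$ tend to a constant metric $g_0$, with error $O(\eps)$ in $C^\infty$. View $a\in E_x$ as a constant form. Then $a=d\omega_0$ for $\omega_0=k^{-1}\iota_za$, and in the half-space case $\tang\omega_0=0$ on the bounding hyperplane.

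Let $\omega_\eps$ solve \eqref{bvp} on $(B,g_\eps)$ with boundary value $\tang\omega_0$. Since $\delta_{g_0}(d\omega_\eps-a)=(\delta_{g_0}-\delta_{g_\eps})d\omega_\eps$, the estimate \eqref{gaffneyexact} on $(B,g_0)$ gives
\[
 \|d\omega_\eps-a\|_{H^{s+1}}\le C_s\,\eps\,\|d\omega_\eps\|_{H^{s+1}} .
\]
Thus $d\omega_\eps(0)\to a$ as $\eps\to0$. Undoing the dilation and multiplying by a constant turns $d\omega_\eps$ into a local field at $x$ with value $d\omega_\eps(0)$.

\step{Step 2. Approximation.}
We use the duality argument of Lax and Malgrange \cite{Lax,Malgrange}. Let $\eta$ consist of a local field at $x_1$ and one at $x_2$. Let $U$ be the union of two disjoint closed coordinate balls or half-balls centered at these points. Take them so small that $\eta$ is defined near $U$, that $U\cap\overline{\Gamma'}=\varnothing$, and that $M^\circ\setminus U$ is connected. The form $*\eta$ is closed and has degree $n-k\ge1$. The Poincar\'e lemma and a cutoff therefore give smooth forms $\omega,\beta$ on $M$ with
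\[
 \tang\omega=0,\qquad\eta=d\omega=\delta\beta\quad\text{on }U .
\]

Let $u\in L^2$ be a $k$-form supported in $U$ and orthogonal to $\eta^\varphi$ for all $\varphi\in\Omega_c^p(\Gamma')$. Put $w=\Pi u$, so that $u-w\in\cE$. By \eqref{green}, smooth forms $\alpha,\gamma$ on $M$ satisfy
\[
 (w,d\alpha)=(u,\eta^{\tang\alpha})=0\quad\text{if }\tang\alpha\in\Omega^p_c(\Gamma'),
 \qquad\quad (u-w,\delta\gamma)=0 .
\]
Hence $w$ is a weak harmonic field on $M^\circ\setminus U$, and remains one when extended by zero across $\Gamma'$. By unique continuation it vanishes there. Both $w$ and $u-w$ are thus supported in $U$, and
\[
 (u,\eta)_{L^2(U)}=(w,d\omega)+(u-w,\delta\beta)=0 .
\]
It follows that $\eta$ is a limit in $L^2(U)$ of fields $\eta^\varphi$ with $\varphi\in\Omega^p_c(\Gamma')$.

The differences $\eta^\varphi-\eta$ are harmonic fields with zero tangential trace on $U\cap\partial M$. Applying \eqref{gaffney} with nested cutoffs shows that they tend to zero smoothly near $x_1$ and $x_2$. By Step~1, the range of our map is dense in the finite-dimensional space $E_{x_1}\oplus E_{x_2}$, so the map is onto.
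\end{proof}

\subsection{From one boundary point to the whole manifold}

\begin{proposition}\label{propglobal}
Let $M_j$ be connected, let $g_j$ be analytic in $M_j^\circ$, and suppose that $\Lambda_1=\Lambda_2$. Let $F_0$ be a diffeomorphism from a neighborhood of a point $y_0\in\Gamma_1$ onto a neighborhood of $\kappa(y_0)$, equal to $\kappa$ on the boundary. Assume that $F_0^*g_2=e^{2f_0}g_1$, with $f_0=0$ if $n\ne2k$.

Then there is a smooth diffeomorphism $F:M_1\to M_2$, equal to $F_0$ near $y_0$, with
\[
 F|_{\Gamma_1}=\kappa,\qquad F^*g_2=e^{2f}g_1,\qquad f\in C^\infty(M_1),\qquad f|_{\Gamma_1}=0 .
\]
Both $F$ and $f$ are analytic in $M_1^\circ$ and independent of the choice of $(y_0,F_0)$. If $f_0=0$, then $f=0$.
\end{proposition}

\begin{proof}
For $\varphi\in\Omega^p_c(\Gamma)$ let $\eta_j^\varphi$ be the corresponding field on $M_j$. By Theorem~\ref{thmjets}, $\kappa$ is an isometry of the boundary metrics. So $f_0$ vanishes on the boundary, and $F_0$ preserves unit normals. Near $y_0$ the form $F_0^*\eta_2^\varphi-\eta_1^\varphi$ is a harmonic field for $g_1$, and both of its traces vanish because $\Lambda_1=\Lambda_2$. By unique continuation, on a fixed half-ball about $y_0$,
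\begin{equation}\label{match}
 F_0^*\eta_2^\varphi=\eta_1^\varphi\qquad\text{for all }\varphi\in\Omega^p_c(\Gamma).
\end{equation}

\step{Step 1. Normalization.}
Every point of $M_j$ lies outside the closure of some nonempty open $\Gamma'\subset\Gamma$. By Lemma~\ref{lemrunge} and \eqref{rankdrop}, some $\eta_j^\varphi$ is nonzero at that point. By compactness there are $\varphi_1,\dots,\varphi_m\in\Omega^p_c(\Gamma)$ such that
\[
 Q_j:=\sum_{i=1}^m|\eta_j^{\varphi_i}|_{g_j}^2>0\quad\text{on }M_j,\qquad j=1,2 .
\]
The metrics $\widehat g_j:=Q_j^{1/k}g_j$ are smooth on $M_j$ and analytic in $M_j^\circ$. By \eqref{match} we have $Q_2\circ F_0=e^{-2kf_0}Q_1$, so $F_0^*\widehat g_2=\widehat g_1$ near $y_0$. In Steps~2 and~3, all metric notions refer to $\widehat g_j$.

\step{Step 2. The interior.}
Call an isometry $G$ between open subsets of $M_1^\circ$ and $M_2^\circ$ \emph{admissible} if $G^*\eta_2^\varphi=\eta_1^\varphi$ for all $\varphi\in\Omega^p_c(\Gamma)$. For such a map,
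\[
 \{\varphi:\eta_1^\varphi(x)=0\}=\{\varphi:\eta_2^\varphi(G(x))=0\}.
\]
By Lemma~\ref{lemrunge} this set determines both $x$ and $G(x)$. The union of all admissible maps is therefore a well-defined injective admissible map $F:O_1\to O_2$. Its definition does not involve $F_0$, and it agrees with $F_0$ at interior points near $y_0$.

We claim that $O_1$ is closed in $M_1^\circ$. Let $x_i\in O_1$ tend to $x\in M_1^\circ$. Along a subsequence, $F(x_i)\to x'\in M_2$, and $dF_{x_i}$ tends to a linear isometry $J:T_xM_1\to T_{x'}M_2$. Then
\[
 \eta_1^\varphi(x)=J^*\eta_2^\varphi(x')\qquad\text{for all }\varphi\in\Omega^p_c(\Gamma).
\]
Let $\varphi$ range over $\Omega^p_c(\Gamma')$, where $x'\notin\overline{\Gamma'}$. Lemma~\ref{lemrunge} gives $E_x=J^*E_{x'}$, so $x'$ is an interior point by \eqref{rankdrop}.

We now use the classical extension of analytic isometries \cite{Myers}. For large $i$, the map
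\[
 G=\exp_{F(x_i)}\circ\,dF_{x_i}\circ\exp_{x_i}^{-1}
\]
is an analytic diffeomorphism between interior geodesic balls about $x_i$ and $F(x_i)$, of radius independent of $i$. It equals $F$ near $x_i$. The metrics and the fields are analytic, so $G$ is admissible. Its domain contains $x$ for large $i$, which proves the claim. Thus $O_1=M_1^\circ$, and by symmetry $O_2=M_2^\circ$. The formula for $G$ also shows that $F$ is analytic.

\step{Step 3. The boundary.}
The distance $r_j$ from an interior point to $\partial M_j$ is the infimum of the lengths of curves from that point that leave every compact subset of $M_j^\circ$. Hence $r_2\circ F=r_1$. For small $\eps$, the gradient flow of $r_j$ identifies $\{r_j\le\eps\}$ smoothly with $[0,\eps]\times\{r_j=\eps\}$. In these collars $F=\Id\times F|_{\{r_1=\eps\}}$. So $F$ extends to a smooth diffeomorphism $M_1\to M_2$, and
\[
 F^*g_2=e^{2f}g_1,\qquad e^{2kf}=Q_1/(Q_2\circ F).
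\]
The function $f$ is smooth on $M_1$ and analytic in $M_1^\circ$. It equals $f_0$ near $y_0$, so $f_0=0$ implies $f=0$.

Taking tangential traces in $F^*\eta_2^\varphi=\eta_1^\varphi$ gives $F^*(\kappa^{-1})^*d\varphi=d\varphi$ on $\partial M_1$, for every $\varphi\in\Omega^p_c(\Gamma_1)$. Given $y\in\Gamma_1$, choose $\varphi$ with $d\varphi(y)\ne0$ and with support in an arbitrarily small neighborhood of $y$. Then $F(y)\in\kappa(\supp\varphi)$, so $F(y)=\kappa(y)$. Since $\kappa$ is an isometry for the original boundary metrics, $f|_{\Gamma_1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmanalytic}]
Corollary~\ref{coranalytic} provides analytic $F_0$ and $f_0$ near every $y_0\in\Gamma_1$. The pair $(F,f)$ of Proposition~\ref{propglobal} agrees with $(F_0,f_0)$ near each of these points, so it is analytic on $M_1^\circ\cup\Gamma_1$.
\end{proof}

\section{Unique continuation and local isometries}\label{secuc}

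\subsection{An elliptic system coupled to transport}

We work near the origin in coordinates $(t,y)$ with $t\ge0$, and write $\partial$ for the collection of all first coordinate derivatives. The symbol $\Lin(u,v,\dots)$ stands for any quantity whose components are linear combinations of the components of $u,v,\dots$, with coefficients smooth up to $t=0$. The coefficients may depend on all the fields present. For example, if $\Phi$ is smooth and $w_1,w_2$ are close, then $\Phi(w_1)-\Phi(w_2)=\Lin(w_1-w_2)$.

We use the classical Carleman estimate \cite[Chapter~3, Theorem~3.11]{LLR} in the following form. Let $L=g^{\alpha\beta}\partial_\alpha\partial_\beta$ for a smooth Riemannian metric $g$ near $0\in\R^n$. Let $\psi=e^{\lambda\psi_0}$, where $\psi_0$ is smooth and real, $d\psi_0(0)\ne0$, and $\lambda$ is a sufficiently large constant. Put $\|w\|_\tau=\|e^{\tau\psi}w\|_{L^2}$. Then
\begin{equation}\label{carleman}
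 \sum_{|\gamma|\le2}\tau^{3/2-|\gamma|}\|\partial^\gamma w\|_\tau\le C\|Lw\|_\tau
\end{equation}
for all large $\tau$ and all smooth $w$ supported in a fixed small neighborhood of $0$.

\begin{lemma}\label{lemuc}
Let $g$ be a smooth metric, $u$ a finite array of smooth differential forms, and $v$ a finite array of smooth functions, all defined for $t\ge0$ near the origin. Suppose that
\[
 du=\Lin(u,v),\qquad\delta u=\Lin(u,v),\qquad\partial_tv=\Lin(u,\partial u,v),
\]
and that all components of $u$ and $v$ vanish on $t=0$. Then $u$ and $v$ vanish near the origin.
\end{lemma}

\begin{proof}
The symbol of $d+\delta$ at $dt$ is invertible, so $\partial_t(u,v)=\Lin(u,\partial_yu,v)$. By induction $u$ and $v$ are $O(t^m)$ for every $m$. Their extensions by zero to $t<0$ are therefore smooth. Extend $g$ smoothly and put $\tilde v=(v,\partial v)$. Since $\Delta+L$ has order one, differentiating the equations gives
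\[
 |Lu|\le C(|u|+|\partial u|+|\tilde v|),\qquad
 |\partial_t\tilde v|\le C(|u|+|\partial u|+|\partial^2u|+|\tilde v|).
\]

Take $\psi_0=-t-|y|^2$. Then $\partial_t\psi<0$, and the identity $\int e^{2\tau\psi}w\,\partial_tw=-\tau\int(\partial_t\psi)e^{2\tau\psi}w^2$ yields
\begin{equation}\label{carlemanode}
 \tau\|w\|_\tau\le C\|\partial_tw\|_\tau .
\end{equation}
Let $\chi$ be a cutoff with small support, equal to $1$ near the origin. On $\{t\ge0\}\cap\supp d\chi$ we have $\psi\le1-c$ for some $c>0$. Let $I_1$ be the left side of \eqref{carleman} for $w=\chi u$, and let $I_2=\|\chi\tilde v\|_\tau$. Then \eqref{carleman} and \eqref{carlemanode} give
\[
 I_1\le C\bigl(\tau^{-1/2}I_1+I_2+e^{\tau(1-c)}\bigr),\qquad
 \tau I_2\le C\bigl(\tau^{1/2}I_1+I_2+e^{\tau(1-c)}\bigr).
\]
For large $\tau$ the first inequality gives $I_1\le C(I_2+e^{\tau(1-c)})$, and the second then gives $I_1+I_2\le Ce^{\tau(1-c)}$. Letting $\tau\to\infty$ shows that $\chi u$ and $\chi v$ vanish on $\{\psi>1-c\}$, which is a neighborhood of the origin.
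\end{proof}

\subsection{Local rigidity from two-jets}

The next statement is \cite[Proposition~5.2]{JW}. Our proof is a first-order version of the one given there.

\begin{proposition}\label{propiso}
Let $g_1,g_2$ be smooth metrics with harmonic curvature near a boundary point $y_0$, with $g_2-g_1=O(r^3)$. Then $\Psi^*g_2=g_1$ for a diffeomorphism $\Psi$ near $y_0$ that fixes the boundary pointwise.
\end{proposition}

\begin{proof}
Along the boundary choose a common orthonormal frame whose last vector is the inward normal. For each metric, extend it by parallel transport along the normal geodesics. Let $\theta_j$, $A_j$ and $\Theta_j=dA_j+A_j\wedge A_j$ be the dual coframe, the connection matrix and the curvature matrix. Express them in the boundary normal coordinates $(r,y)$ of $g_j$. Then $A_j(\partial_r)=0$ and $\theta_j(\partial_r)=\mathbf e_n:=(0,\dots,0,1)^{\mathsf T}$. Contracting the structure equations with $\partial_r$ gives
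\begin{equation}\label{transport}
 \partial_r\theta_j=A_j\mathbf e_n,\qquad\partial_rA_j=\iota_{\partial_r}\Theta_j .
\end{equation}
The Bianchi identity and the harmonic curvature equation read
\begin{equation}\label{ym}
 d\Theta_j=\Theta_j\wedge A_j-A_j\wedge\Theta_j,\qquad
 \delta_{g_j}\Theta_j=g_j^{\alpha\beta}\bigl[A_j(\partial_\alpha),\iota_{\partial_\beta}\Theta_j\bigr].
\end{equation}

Put $u=\Theta_1-\Theta_2$. Let $v$ consist of the components of $\theta_1-\theta_2$ and $A_1-A_2$, together with their first derivatives. The coefficients of $\delta_{g_j}$ are smooth functions of $\theta_j$ and $\partial\theta_j$. Subtracting the equations \eqref{ym} for $j=1,2$ therefore shows that $du$ and $\delta_{g_1}u$ are $\Lin(u,v)$. Subtracting the equations \eqref{transport} and their first derivatives gives $\partial_rv=\Lin(u,\partial u,v)$.

On $r=0$ the forms $\theta_j,A_j,\Theta_j$ are determined by the chosen frame and the two-jet of $g_j$, so they agree. Their tangential derivatives then agree, and so do $\partial_r\theta_j$ and $\partial_rA_j$, by \eqref{transport}. Lemma~\ref{lemuc} now gives $\theta_1=\theta_2$ near $y_0$. The map $\Psi$ that matches the two systems of normal coordinates is the required isometry.
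\end{proof}

\section{Local conformal maps and global uniqueness}\label{secconformal}

\subsection{The tractor connection}

Let $n\ge4$. We regard the Schouten tensor $P$ as an endomorphism of $TM$, and the Weyl tensor $W$ as a two-form with values in $\operatorname{End}TM$. In this form $W$ is conformally invariant. For a vector field $Z$, let $WZ$ be the vector-valued two-form $W(\cdot,\cdot)Z$. By the pair symmetry of $W$, the tensors $WZ$ and $\iota_ZW$ differ only in the placement of their indices. For a metric with harmonic curvature, the Cotton tensor vanishes and $W$ is divergence free \cite[Chapter~16]{Besse}.

We recall the standard tractor bundle from \cite[Section~2]{BEG}; see also \cite{CG}. It is $\cT=\R\oplus TM\oplus\R$, with the Lorentzian quadratic form $2\sigma\rho+|\mu|_g^2$ on triples $(\sigma,\mu,\rho)$. We write $\langle\cdot,\cdot\rangle$ for the associated bilinear form, which is preserved by the connection
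\begin{equation}\label{tractor}
 D_Z(\sigma,\mu,\rho)=\bigl(Z\sigma-g(Z,\mu),\ \nabla_Z\mu+\rho Z+\sigma PZ,\ Z\rho-g(PZ,\mu)\bigr).
\end{equation}
We need two of its properties. First, the map
\begin{equation}\label{tractorchange}
 (\sigma,\mu,\rho)\longmapsto\Bigl(e^f\sigma,\ e^{-f}(\mu+\sigma\nabla f),\ e^{-f}\bigl(\rho-df(\mu)-\tfrac12\sigma|df|_g^2\bigr)\Bigr)
\end{equation}
carries the form and the connection of $g$ to those of $e^{2f}g$. Second, if the Cotton tensor of $g$ vanishes, the curvature $\Theta$ of $D$ is
\begin{equation}\label{tractorcurv}
 \Theta(\sigma,\mu,\rho)=(0,W\mu,0).
\end{equation}

\subsection{Reconstruction of the conformal class}

Let $\Gamma_0$ be a boundary patch and $b\in C^\infty(\Gamma_0)$. For $y\in\Gamma_0$ define
\begin{equation}\label{Xdef}
 X(t,y):=\bigl(-\tfrac12t^2,\ t(1-bt)\,\partial_r,\ (1-bt)^2\bigr)=:s_0+ts_1+t^2s_2\in\cT_y .
\end{equation}
This vector is null for every $t$. It is a section of the pullback of $\cT|_{\Gamma_0}$ under $(t,y)\mapsto y$. Let $D^0$ be the pullback connection. The next proposition plays the role of \cite[Proposition~6.5]{JW}.

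\begin{proposition}\label{propconf}
Let $g$ have harmonic curvature near $y_0\in\Gamma_0$. Suppose that a smooth vector field $N$ satisfies
\begin{equation}\label{nullity}
 N|_{\Gamma_0}=\partial_r,\qquad WN=O(r^\infty).
\end{equation}
Then for every $b$ there are coordinates $(t,y)$ near $y_0$, with $t\ge0$ and with $(0,y)$ the boundary point $y$, in which $g$ is conformal to $\langle D^0X,D^0X\rangle$.
\end{proposition}

\begin{proof}
\emph{Step 1. Coordinates.}
We use the tractor description of conformal geodesics \cite{BEG}. Write $\mu(s)$ and $\rho(s)$ for the last two components of $s\in\cT$. Starting from $y$ and the vectors $s_i\in\cT_y$ of \eqref{Xdef}, solve the following ordinary differential equations for a curve $\gamma$ and sections $s_0,s_1,s_2$ along it:
\[
 D_ts_i=0,\qquad\dot\gamma=\frac{\mu(s_1+2ts_2)}{\rho(X)},\qquad\text{where }X=s_0+ts_1+t^2s_2 .
\]
Since $\dot\gamma(0)=\partial_r$, these curves define coordinates $(t,y)$ near $y_0$. Put $V=\partial_t$.

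Write $X=(\sigma,\mu,\rho)$, where $\rho>0$ for small $t$. Parallel transport preserves the quadratic form, so $X$ is null and $\sigma=-|\mu|^2/(2\rho)$. The middle component of the equation $D_tX=s_1+2ts_2$ reads $\nabla_t\mu=-\sigma P\dot\gamma$. Since $\mu=0$ at $t=0$, uniqueness gives $\mu=0$ and $\sigma=0$ throughout. Thus $D_ZX=(0,\rho Z,Z\rho)$ for every vector $Z$. With \eqref{tractorcurv} this gives
\begin{equation}\label{fromX}
 \widehat g:=\rho^2g=\langle DX,DX\rangle,\qquad
 \widehat g(WZ,Z')=\langle\Theta D_ZX,D_{Z'}X\rangle .
\end{equation}

Trivialize $\cT$ by a frame that has constant Gram matrix and is parallel along the curves. In this frame the $s_i$ do not depend on $t$, and $D=d+A$ with $A(V)=0$. Moreover $D^0=d+A_0$, where $A_0$ is $A|_{t=0}$ extended independently of $t$. Set
\[
 a:=A-A_0,\qquad u:=WV,\qquad v:=(a,\partial a).
\]
By \eqref{fromX} it suffices to prove that $a=0$ near $y_0$. From \eqref{tractorcurv} we have
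\begin{equation}\label{ua}
 \Theta(s_1+2ts_2)=\Theta D_VX=(0,\rho u,0),\qquad
 \partial_ta=\iota_V\Theta=\Lin(u).
\end{equation}

\step{Step 2. Vanishing to infinite order.}
On $t=0$ each $\mu(s_i)$ is a multiple of $N$, so $\Theta s_i=0$ there. Suppose that $\Theta s_i=O(t^m)$ for $i=0,1,2$. Then $\iota_V\Theta=O(t^m)$ by \eqref{ua}. Since $V-N=O(t)$ and $\iota_N\Theta=O(t^\infty)$, we also have
\[
 \iota_V(\Theta s_i)=\iota_{V-N}(\Theta s_i)+(\iota_N\Theta)s_i=O(t^{m+1}).
\]
Let $d^D$ be the covariant exterior derivative. The Bianchi identity gives $d^D(\Theta s_i)=\Theta\wedge Ds_i$. As $A(V)=0$ and $D_Vs_i=0$, Cartan's formula yields
\[
 \partial_t(\Theta s_i)=d^D\iota_V(\Theta s_i)+(\iota_V\Theta)\wedge Ds_i=O(t^m).
\]
Hence $\Theta s_i=O(t^{m+1})$. By induction and \eqref{ua}, both $u$ and $v$ are $O(t^\infty)$.

\step{Step 3. A closed system.}
We regard $u$ as an array of two-forms, using the coordinate frame of $TM$, and verify the three equations of Lemma~\ref{lemuc}. The equation $\partial_tv=\Lin(u,\partial u)$ follows from \eqref{ua}.

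Next, $\Theta=\Theta_0+da+\Lin(a)$, where $\Theta_0=dA_0+A_0\wedge A_0$. The form $\Theta_0s_i$ is the pullback of $\Theta s_i$ under $(t,y)\mapsto(0,y)$, so it is zero. Thus \eqref{ua} gives
\[
 (0,\rho u,0)=(da)(s_1+2ts_2)+\Lin(a).
\]
Up to $\Lin(a)$, each entry of $u$ is therefore a combination of the closed entries of $da$ with smooth functions as coefficients. Hence $du=\Lin(v)$.

Finally, since $W$ is divergence free,
\[
 \delta u=-g^{\alpha\beta}W(\partial_\alpha,\cdot)\nabla_\beta V+\Lin(u).
\]
With $\Upsilon=d\log\rho$, the Levi-Civita connection of $\widehat g$ satisfies
\[
 \widehat\nabla_ZV-\nabla_ZV=\Upsilon(V)Z+\Upsilon(Z)V-g(Z,V)\Upsilon^\sharp .
\]
In the contraction above, the first of these terms contributes zero because $W$ is trace free. The other two contribute $\Lin(u)$. Therefore
\begin{equation}\label{div}
 \delta u=-\rho^2B+\Lin(u),\qquad
 B:=\widehat g^{\alpha\beta}W(\partial_\alpha,\cdot)\widehat\nabla_\beta V .
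\end{equation}

By \eqref{fromX}, the components of $\widehat g$, of $\partial\widehat g$ and of $\widehat g(W\cdot,\cdot)$ are polynomials in $(t,A,\partial A)$ with coefficients smooth in $y$. Hence $B=\Phi(t,y,A,\partial A)$, where $\Phi$ is such a polynomial divided by a power of $\det\widehat g$. This denominator is nonzero at $t=0$, $A=A_0$. Near $y_0$ we thus have
\[
 B=B_0+\Lin(v),\qquad B_0:=\Phi(t,y,A_0,\partial A_0).
\]
Step~2 and \eqref{div} show that $B_0=O(t^\infty)$. But $A_0$ does not depend on $t$, so $B_0$ is a rational function of $t$ for each fixed $y$. Consequently $B_0=0$, and $\delta u=\Lin(u,v)$.

Lemma~\ref{lemuc} now gives $v=0$, and hence $a=0$, near $y_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

\begin{proof}
A metric with harmonic curvature is real-analytic in interior harmonic coordinates \cite[Theorem~1]{DG}. So it suffices to construct the local map $F_0$ of Proposition~\ref{propglobal} near one point of $\Gamma_1$. Whenever that map is an isometry, the proposition gives a global isometry.

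Identify the collars by the map of Theorem~\ref{thmjets}. Then
\[
 g_2=e^{2f}g_1+O(r^\infty),\qquad f|_\Gamma=0,
\]
with $f=0$ if $n\ne2p+2$. Below, $r$ and $\nabla$ refer to $g_1$. Choose a coordinate patch $\Gamma_0\subset\Gamma$. Under the additional hypothesis in (ii), choose it so that $\iota_\nu W_{g_1}$ is nowhere zero on $\Gamma_0$.

\step{Case 1: $f=O(r^3)$ along $\Gamma_0$.}
Proposition~\ref{propiso} gives a local isometry. This case includes all of (i).

\step{Case 2: $f$ is not $O(r^3)$ along $\Gamma_0$.}
Then $n=2p+2\ge4$. For some $m\in\{1,2\}$ we have $f=r^mq$, where $q$ is smooth and is not identically zero on $\Gamma_0$. Shrink $\Gamma_0$ so that $q$ has no zeros on it, and put
\[
 N:=\frac{\nabla f}{mq\,r^{m-1}}=\partial_r+\frac{r\,\nabla q}{mq}.
\]

By \eqref{tractorcurv}, the tractor curvature of $g_1$ annihilates $(1,0,0)$. The image of this section under \eqref{tractorchange} has middle component $e^{-f}\nabla f$, and it is annihilated by the tractor curvature of $e^{2f}g_1$. That curvature agrees with the one of $g_2$ up to $O(r^\infty)$. So \eqref{tractorcurv} for $g_2$ gives $W_{g_2}\nabla f=O(r^\infty)$. Since $W_{g_1}-W_{g_2}=O(r^\infty)$, and since $g_1$ and $g_2$ have the same unit normal, $N$ satisfies \eqref{nullity} for both metrics.

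In particular $\iota_\nu W_{g_1}=0$ on $\Gamma_0$. Under the additional hypothesis in (ii) we are therefore in Case~1, which proves the last assertion of the theorem.

It remains to construct a local conformal map in Case~2. By \eqref{tractor}, the tractor connections of $e^{2f}g_1$ and $g_2$ coincide along $\Gamma_0$. Thus \eqref{tractorchange} identifies the restrictions to $\Gamma_0$ of the tractor bundles of $g_1$ and $g_2$, together with their forms and connections. On $\Gamma_0$ we have $f=0$ and $\nabla f=(\partial_rf)\partial_r$. Hence this identification sends the vector \eqref{Xdef} with $b=0$ to the vector \eqref{Xdef} with $b=\frac12\partial_rf$.

With these two choices of $b$, the tensor $\langle D^0X,D^0X\rangle$ is the same for $g_1$ and for $g_2$. Apply Proposition~\ref{propconf} to each metric. The map that matches the two resulting coordinate systems fixes the boundary and is conformal from $g_1$ to $g_2$. Proposition~\ref{propglobal} completes the proof.
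\end{proof}

\begin{thebibliography}{99}

\bibitem{Alessandrini} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. \textbf{27} (1988), 153--172.

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BS} M. Belishev and V. Sharafutdinov, \emph{Dirichlet to Neumann operator on differential forms}, Bull. Sci. Math. \textbf{132} (2008), 128--145.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

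\bibitem{CLLT} C. I. C\^arstea, T. Liimatainen, Y.-H. Lin and W. Trad, \emph{The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential}, arXiv:2610.13592.

\bibitem{CG} S. Curry and A. R. Gover, \emph{An introduction to conformal geometry and tractor calculus, with a view to applications in general relativity}, arXiv:1412.7559.

\bibitem{DG} D. DeTurck and H. Goldschmidt, \emph{Regularity theorems in Riemannian geometry. II. Harmonic curvature and the Weyl tensor}, Forum Math. \textbf{1} (1989), 377--394.

\bibitem{GSB} C. Guillarmou and A. S\'a Barreto, \emph{Inverse problems for Einstein manifolds}, Inverse Probl. Imaging \textbf{3} (2009), 1--15.

\bibitem{JW} Y. Jin and Z. Wang, \emph{A geometric Calder\'on problem for differential forms}, arXiv:2611.24903.

\bibitem{JL} M. S. Joshi and W. R. B. Lionheart, \emph{An inverse boundary value problem for harmonic differential forms}, Asymptot. Anal. \textbf{41} (2005), 93--106.

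\bibitem{KY} H. Kang and K. Yun, \emph{Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator}, SIAM J. Math. Anal. \textbf{34} (2002), 719--735.

\bibitem{Karpukhin} M. A. Karpukhin, \emph{The Steklov problem on differential forms}, Canad. J. Math. \textbf{71} (2019), 417--435.

\bibitem{KV} R. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem{KLU} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Inverse problems for differential forms on Riemannian manifolds with boundary}, Comm. Partial Differential Equations \textbf{36} (2011), 1475--1509.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. \textbf{377} (2020), 19--67.

\bibitem{LassasUhlmann} M. Lassas and G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

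\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{LeeUhlmann} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{LLR} J. Le Rousseau, G. Lebeau and L. Robbiano, \emph{Elliptic Carleman Estimates and Applications to Stabilization and Controllability, Volume I}, Birkh\"auser, 2022.

\bibitem{Malgrange} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{Morrey} C. B. Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

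\bibitem{Myers} S. B. Myers, \emph{Riemannian manifolds in the large}, Duke Math. J. \textbf{1} (1935), 39--49.

\bibitem{OpenAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Schwarz} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{WY} W. W.-Y. Wong and P. Yu, \emph{On strong unique continuation of coupled Einstein metrics}, Int. Math. Res. Not. (2012), 544--560.

\end{thebibliography}

\end{document}
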